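# Unconditional flocking under short-range communication for the Euler alignment system with adaptive strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional and unidirectional solutions of the Euler alignment system with adaptive communication strength on the torus. We remove the non-vacuum hypothesis from the critical threshold theorem of Shvydkoy and Teolis, and we determine the long-time behavior for kernels of arbitrarily short range. Under a connectivity condition on the data, which is automatic in one dimension and for almost every direction, the flock stays uniformly thick and converges to a traveling wave. Its speed is given by a formula in the initial data. On the flock, velocities align at the rate o(1/t), and exponentially if the initial support is connected. The exponent 1 is optimal. The thickness bound and these rates are new also for the classical Cucker–Smale system.

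## 1. Introduction

### 1.1. The model

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $f_\phi=f*\phi$. Throughout,
$$\phi\in C^\infty(\mathbb T^n),\qquad \phi\ge0,\qquad \phi(-x)=\phi(x),\qquad \phi(0)>0 .$$
The support of $\phi$ may be arbitrarily small. Fix a unit vector $\mathbf d$ and write $\partial_{\mathbf d}=\mathbf d\cdot\nabla$. For velocities $\mathbf u=u\,\mathbf d$, the adaptive-strength model of [S, ST] is
$$
\begin{aligned}
&\partial_t\rho+\partial_{\mathbf d}(\rho u)=0,\\
&\rho_\phi\,\partial_t w+(\rho u)_\phi\,\partial_{\mathbf d}w=0,\\
&\partial_tu+u\,\partial_{\mathbf d}u=w\big((\rho u)_\phi-u\rho_\phi\big).
\end{aligned}\tag{1.1}
$$
For $n=1$ this is the full model. The second equation is the conservation law $\partial_ts+\partial_{\mathbf d}(w(\rho u)_\phi)=0$ for the strength $s=w\rho_\phi$. Where $\rho_\phi>0$, it says that $w$ is transported by the Favre velocity $(\rho u)_\phi/\rho_\phi$. The choice $w\equiv1$ gives the classical Euler alignment (Cucker–Smale) system.

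Fix an integer $j\ge2$. We always assume
$$0\le\rho_0\in C^{j-1},\qquad M=\int\rho_0>0,\qquad u_0\in C^j,\qquad 0\le w_0\in C^j,$$
and that **either $(\rho_0)_\phi>0$ everywhere or $w_0$ is constant**. The first alternative is assumption (A5) of [ST], and the Sobolev data of [ST] are covered with $j=2$. We write
$$K=\operatorname{supp}\rho_0,\quad w_-=\min w_0,\quad w_+=\max w_0,\quad s_0=w_0(\rho_0)_\phi,\quad e_0=\partial_{\mathbf d}u_0+s_0 .$$

### 1.2. Previous results

Shvydkoy and Teolis [ST] proved the following.

1. If $\min\rho_0>0$, then $e_0\ge0$ is the threshold for global regularity.
2. For short-range kernels, $u$ aligns in $L^2(\rho)$, provided that $(\min\rho)^2/\max\rho\ge C(w_+-w_-)/w_->0$ for all time.
3. If $n=1$, $e_0>0$ and $\min\phi>0$, then $u$ converges exponentially in $C^2$ to a constant, and $\rho$ converges exponentially in $C^0$ to a traveling wave. Momentum is not conserved, and the constant is not identified.
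4. If $n=1$ and a smallness condition holds for all time, there is an upper bound on $\limsup_{t\to\infty}\|\rho-M\|_{L^1}$.

The sequel [ST2] treats the particle and kinetic descriptions of the model.

For $w\equiv1$, the threshold is due to Carrillo, Choi, Tadmor and Tan [CCTT] when $n=1$, and to Lear and Shvydkoy [LeS] for unidirectional flows. Statement 4 originates with Leslie and Shvydkoy [LS]. Exponential convergence to a traveling wave is known under long-range communication [STa, LeS]. The recent flocking results [AL, CCT] also rely on communication across the whole flock.

For bounded short-range kernels and $w\equiv1$, alignment is known under strong coupling [MPT] or under assumed lower bounds on the density [T1]. The best unconditional result that I know is due to Dietert and Shvydkoy [DS]. For $n=1$, with $c$ the mean velocity, it gives
$$\|u-c\|_{L^2(\rho)}\lesssim (\ln t/t)^{1/2},\qquad \|u-c\|_{L^\infty}\lesssim(\ln t/t)^{1/5}.\tag{1.2}$$
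(It does not require $\phi(0)>0$.) The obstacle to exponential rates has been the lack of a time-uniform lower bound on the density. Such a bound is known for singular kernels in one dimension [STa, DKRT]. Tadmor [T2, §4] records the question as open for bounded short-range kernels.

### 1.3. New results

**Theorem 1 (threshold with vacuum).** If $e_0\ge0$, then (1.1) has a global $C^1$ solution with
$$(\rho,w,u)\in C\big([0,\infty);C^{j-1}\times C^j\times C^j\big).$$
Every $C^1$ solution with the same data has the same $\rho$, $u$ and $s$. If $\min e_0<0$, there is no $C^1$ solution on $[0,T]$ with $T\ge1/|\min e_0|$.

The function $\rho_\phi$ can vanish in finite time even if it is initially positive (Example 1 in §7). So Theorem 1 does not follow from the continuation criterion of [ST], which requires control of $1/\rho_\phi$.

For the long-time results we assume $w_->0$ and need two definitions.

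*The limiting velocity.* If $w_0$ is constant, put $\omega\equiv w_0$. Otherwise, for $\alpha\in\mathbb T^n$ and $y\in\mathbb R$, put
$$\omega(\alpha,y)=w_0(\alpha+z\mathbf d),\qquad\text{where $z$ solves}\quad\int_0^zs_0(\alpha+\zeta\mathbf d)\,d\zeta=u_0(\alpha)-y .$$
Since $w_-\le\omega\le w_+$, there is a unique number $c$ such that
$$\int\rho_0\,\sigma\,d\alpha=0,\qquad\text{where}\quad\sigma(\alpha)=\int_c^{u_0(\alpha)}\frac{dy}{\omega(\alpha,y)} .\tag{1.3}$$
For constant $w_0$, $c$ is the mean velocity.

*Connectivity.* Let $T_{\mathbf d}$ be the closure of $\mathbb R\mathbf d$ in $\mathbb T^n$, and let $\bar\phi(x)$ be the average of $\phi$ over $x+T_{\mathbf d}$. Thus $\bar\phi(x)>0$ exactly when the line $x+\mathbb R\mathbf d$ meets $\{\phi>0\}$.

> **(C)** Any two points of $K$ are joined by a finite chain of points $\alpha_i\in K$ with $\bar\phi(\alpha_i-\alpha_{i+1})>0$.

Condition (C) holds for **all** data if $n=1$, if the components of $\mathbf d$ are rationally independent, or if $\min\phi>0$. It also holds whenever $K$ is connected.

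It cannot be dropped. If it fails, $K$ splits into two compact parts that can never interact. A $T_{\mathbf d}$-invariant $u_0$ equal to $0$ on one part and $1$ on the other has $e_0\ge0$ and never aligns.

Write the particle trajectories as $X(\alpha,t)=\alpha+\xi(\alpha,t)\mathbf d$. Constants may depend on the data but not on time.

**Theorem 2 (uniform thickness and flocking).** Assume $e_0\ge0$, $w_->0$ and (C).

**(a)** There is $\theta>0$ such that for all $t\ge0$,
$$\rho_\phi(\cdot,t)\ge\theta\ \text{ on }\operatorname{supp}\rho(\cdot,t),\qquad \rho(X(\alpha,t),t)\ge\theta\rho_0(\alpha).$$
In particular, $\min\rho_0>0$ implies $\inf_{x,t}\rho>0$.

**(b)** With $c$ given by (1.3), $\ \sup_{\operatorname{supp}\rho(\cdot,t)}|u-c|=o(1/t)$.

**(c)** $\xi(\cdot,t)-ct$ converges uniformly on $K$ to a Lipschitz solution $\eta_\infty$ of
$$\int\rho_0(\beta)\int_0^{\eta(\alpha)-\eta(\beta)}\phi(\alpha-\beta+z\mathbf d)\,dz\,d\beta=\sigma(\alpha),\qquad\alpha\in K.\tag{1.4}$$
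Hence $\rho(\cdot+ct\mathbf d,t)$ converges in the $\infty$-Wasserstein distance to the measure $\rho_\infty=(\mathrm{id}+\eta_\infty\mathbf d)_\#\rho_0$.

**(d)** If $\bar\phi*\rho_0>0$ everywhere, then $\|u-c\|_{L^\infty(\mathbb T^n)}\le C/t$. This hypothesis holds if $(\rho_0)_\phi>0$, and also if $T_{\mathbf d}=\mathbb T^n$, in particular if $n=1$.

**Theorem 3 (exponential flocking and the limiting profile).** Assume $e_0\ge0$ and $w_->0$. Below, $\nu$ is a positive constant.

**(a)** If $K$ is connected or $\min\phi>0$, then $\sup_{\operatorname{supp}\rho(\cdot,t)}|u-c|\le Ce^{-\nu t}$. Moreover, (1.4) has only one continuous solution up to additive constants, so it determines $\rho_\infty$ up to translation.

**(b)** If $K=\mathbb T^n$ or $\min\phi>0$, then $\inf_{x,t}\rho_\phi>0$, $\|u-c\|_{L^\infty}\le Ce^{-\nu t}$, and $\xi-ct$ converges exponentially in $C^j(\mathbb T^n)$. If also $e_0>0$, then $\rho_\infty\in C^{j-1}$ and
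$$\|u(\cdot,t)-c\|_{C^j}+\|\rho(\cdot+ct\mathbf d,t)-\rho_\infty\|_{C^{j-2}}\le Ce^{-\nu t}.$$

**(c)** If $K=\mathbb T^n$ or $\min\phi>0$, then
$$\tfrac12\|f\|_{L^1}\le\|\rho_\infty-M\|_{TV}\le C_\phi\|f\|_{L^1},\qquad f=\rho_0-\frac{e_0}{\|\phi\|_{L^1}\,\omega(\cdot,c)} .$$
Here $C_\phi$ depends only on $\phi$, and the total variation norm is normalized to extend the $L^1$ norm.

Theorem 1 removes the non-vacuum hypothesis from statement 1. For (1.1), Theorems 2 and 3 remove the assumptions on the solution in statements 2 and 4. They extend statement 3 to short-range kernels in every dimension, and they make the estimate in statement 4 two-sided.

For $w\equiv1$, Theorem 2(a) answers the question in [T2] for pressureless one-dimensional and unidirectional flows. Parts (b) and (d) improve the rates in (1.2) to $o(1/t)$ and $O(1/t)$. Section 7 shows that the exponents are optimal. No claim is made about flows that are not unidirectional.

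For $w\equiv1$, the reduction to a first-order equation is known [HKPZ, L, LLST], as is the gradient-flow structure on the line [G]. The passage from convexity to a $1/t$ rate adapts the classical theory of convex gradient flows [B]. There are two new ingredients. First, along each trajectory the weight $w$ is a fixed function of the velocity, which restores a momentum law and an energy law (§3). Second, a finite induction on scales shows that nearby particles never separate (§4).

## 2. A first-order reduction and the proof of Theorem 1

Let $d\mu=\rho_0\,d\alpha$. We abbreviate $\xi_\alpha=\xi(\alpha,t)$, and similarly for other functions of the label. For $x\in\mathbb T^n$ and $z\in\mathbb R$, set
$$\Phi(x,z)=\int_0^z\phi(x+\zeta\mathbf d)\,d\zeta,\qquad \mathcal N[\xi]_\alpha=\int\Phi(\alpha-\beta,\xi_\alpha-\xi_\beta)\,d\mu(\beta).$$
Since $\phi$ is even, $\Phi(-x,-z)=-\Phi(x,z)$.

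Given any $\xi\in C^1([0,T];C(\mathbb T^n))$ with $\xi(\cdot,0)=0$, put $X_\alpha=\alpha+\xi_\alpha\mathbf d$ and $v=\dot\xi$. Write
$$\rho_\phi(x,t)=\int\phi(x-X_\beta)\,d\mu(\beta),\qquad(\rho u)_\phi(x,t)=\int\phi(x-X_\beta)v_\beta\,d\mu(\beta).$$
These are the usual Eulerian quantities when $X$ is the flow of a solution. The function
$$h(\alpha,z,t)=\int\Phi(\alpha-\beta,z-\xi_\beta)\,d\mu(\beta)$$
satisfies
$$\partial_zh=\rho_\phi(\alpha+z\mathbf d,t),\qquad\partial_th=-(\rho u)_\phi(\alpha+z\mathbf d,t),\qquad h(\alpha,0,0)=0.\tag{2.1}$$

Let $h_0=h|_{t=0}$, which does not depend on $\xi$. If $(\rho_0)_\phi>0$, then $h_0(\alpha,\cdot)$ is a diffeomorphism of $\mathbb R$ depending smoothly on $\alpha$, and we define $W$ by
$$W(\alpha,h_0(\alpha,z))=w_0(\alpha+z\mathbf d).$$
If $w_0$ is constant, we take $W\equiv w_0$. In both cases $W\in C^j(\mathbb T^n\times\mathbb R)$ and $w_-\le W\le w_+$. Define
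$$G(\alpha,\ell)=\int_0^\ell W(\alpha,\ell')\,d\ell',\qquad H(\alpha,z,t)=G(\alpha,h(\alpha,z,t)),$$
$$w(x,t)=W(x,h(x,0,t)),\qquad s=w\rho_\phi .$$

By (2.1), $h(\alpha+a\mathbf d,z,t)=h(\alpha,z+a,t)-h_0(\alpha,a)$ for $a\in\mathbb R$. It follows that
$$W(\alpha+a\mathbf d,\ell)=W(\alpha,\ell+h_0(\alpha,a)),\qquad H(\alpha+a\mathbf d,z,t)=H(\alpha,z+a,t)-H(\alpha,a,0).$$
Therefore, with $x=\alpha+z\mathbf d$,
$$W(\alpha,h(\alpha,z,t))=w(x,t),\qquad\partial_zH=s(x,t),\qquad\mathbf d\cdot\nabla_\alpha H=s(x,t)-s_0(\alpha).\tag{2.2}$$

The reduced equation is
$$\dot\xi_\alpha=u_0(\alpha)-G(\alpha,\mathcal N[\xi]_\alpha)=u_0(\alpha)-H(\alpha,\xi_\alpha,t),\qquad\xi(\cdot,0)=0.\tag{2.3}$$

**Existence.** The map $\xi\mapsto u_0-G(\cdot,\mathcal N[\xi])$ is Lipschitz on $C(\mathbb T^n)$ with constant $2w_+M\|\phi\|_\infty$. So (2.3) has a unique global solution.

With this solution fixed, the derivatives of $H$ in $(\alpha,z)$ up to order $j$ are jointly continuous. Viewing (2.3) as a scalar ODE with parameter $\alpha$ gives $\xi\in C^1([0,\infty);C^j)$.

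Let $J=\det\nabla X=1+\partial_{\mathbf d}\xi$. Differentiating (2.3) in $t$ and along $\mathbf d$, and using (2.1) and (2.2), we obtain
$$\dot v_\alpha=w(X_\alpha,t)\int\phi(X_\alpha-X_\beta)(v_\beta-v_\alpha)\,d\mu(\beta),\tag{2.4}$$
$$\dot J=e_0-s(X,t)J,\qquad J(\cdot,0)=1.\tag{2.5}$$

If $e_0\ge0$, then $J>0$ for all time. The lift of $X(\cdot,t)$ to $\mathbb R^n$ maps each line parallel to $\mathbf d$ increasingly onto itself. Hence $X(\cdot,t)$ is a $C^j$ diffeomorphism of $\mathbb T^n$. Put $u=v\circ X^{-1}$ and $\rho=(\rho_0/J)\circ X^{-1}$.

The triple $(\rho,w,u)$ has the stated regularity and initial values. The continuity equation holds by construction, and (2.4) is the velocity equation. The equation for $w$ follows from (2.1) and the first identity in (2.2).

**Uniqueness.** Let $(\rho,\tilde w,u)$ be any $C^1$ solution on $[0,T]$. Let $\alpha+\xi_\alpha\mathbf d$ be its flow, and define $h$ from this $\xi$. Fix $\alpha$ and suppress it in $h$.

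By (2.1), the second equation of (1.1) says that the form $\tilde w(\alpha+z\mathbf d,t)\,dh$ is closed on $\mathbb R\times[0,T]$. Write it as $d\tilde H$ with $\tilde H(0,0)=0$. Then $\tilde H=G(\alpha,h)$ at $t=0$. We claim that this holds at every point $(z_1,t_1)$.

Let $\ell=h(z_1,t_1)$ and $U=\max|u|$. Since $|\partial_th|\le U\partial_zh$,
$$h(z-U|t-\tau|,\tau)\le h(z,t)\le h(z+U|t-\tau|,\tau).$$
For $0\le t\le t_1$ define
$$\chi(t)=\min\{z\ge z_1-U(t_1-t):\ h(z,t)\ge\ell\}.$$
The preceding inequalities show that $\chi$ is well defined and $U$-Lipschitz, that $\chi(t_1)=z_1$, and that $h(\chi(t),t)=\ell$. As $d\tilde H=\tilde w\,dh$, the function $\tilde H$ is constant along this curve. Thus $\tilde H(z_1,t_1)=\tilde H(\chi(0),0)=G(\alpha,\ell)$, as claimed.

The velocity equation says that $v_\alpha+\tilde H(\xi_\alpha,t)$ is constant in time. So $\xi$ solves (2.3). This determines $\rho$, $u$ and $\tilde w\rho_\phi=\partial_z\tilde H$.

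**Breakdown.** The flow of a $C^1$ solution has $J>0$ and, as just shown, satisfies (2.5). Hence $0<J\le1+te_0$. If $\min e_0<0$, this forces $T<1/|\min e_0|$. ∎

## 3. Hidden momentum and energy

In §§3–6 we assume $e_0\ge0$, $w_->0$ and (C). Let $\|\cdot\|$ be the norm of $L^2(\mu)$, let $\langle g\rangle=M^{-1}\int g\,d\mu$, and set
$$\kappa=w_+/w_-,\qquad\eta=\xi-ct,\qquad V=\dot\eta=v-c,\qquad\tilde\eta=\eta-\langle\eta\rangle .$$

### 3.1. Two standard facts

*Maximum principle.* Let $Q$ be $K$ or $\mathbb T^n$. Suppose $Z\in C^1([0,\infty);C(Q))$ solves
$$\dot Z_\alpha=\int a(\alpha,\beta,t)(Z_\beta-Z_\alpha)\,d\mu(\beta),\qquad a\ge0 .$$
Then $\max_QZ$ is nonincreasing and $\min_QZ$ is nondecreasing, as one sees by evaluating the equation at extremal points. By (2.4), this applies to $V$.

**Lemma 4 (Poincaré inequality).** Let $k\ge0$ be continuous and symmetric on $K\times K$ and positive on the diagonal. Suppose any two points of $K$ are joined by a finite chain with $k(\alpha_i,\alpha_{i+1})>0$. Then there is $\lambda_k>0$ such that
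$$\iint k(\alpha,\beta)|g_\alpha-g_\beta|^2\,d\mu\,d\mu\ge\lambda_k\|g-\langle g\rangle\|^2\qquad\text{for all }g\in L^2(\mu).$$

*Proof.* The left side equals $2((b-\mathcal T)g,g)$. Here $b(\alpha)=\int k(\alpha,\beta)\,d\mu(\beta)$ is continuous and positive on $K$, and $\mathcal T$ is the compact operator with kernel $k$. So $b-\mathcal T$ is a nonnegative self-adjoint Fredholm operator.

A function $g$ in its null space equals $\mathcal Tg/b$, so it is continuous. It satisfies $g_\alpha=g_\beta$ whenever $k(\alpha,\beta)>0$, so it is constant. Therefore $b-\mathcal T$ is coercive on the orthogonal complement of the constants. ∎

### 3.2. The conservation and dissipation laws

Let $q(\alpha,y)$ be the solution of $G(\alpha,q)=u_0(\alpha)-y$. Since $G(\alpha,h_0(\alpha,z))=\int_0^zs_0(\alpha+\zeta\mathbf d)\,d\zeta$, the definitions in §1.3 give
$$W(\alpha,q(\alpha,y))=\omega(\alpha,y),\qquad\partial_yq=-1/\omega,\qquad q(\alpha,c)=\sigma(\alpha).$$
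Equation (2.3) says that $\mathcal N[\eta]_\alpha=h(\alpha,\xi_\alpha,t)=q(\alpha,v_\alpha)$. Together with (2.2), this yields
$$w(X_\alpha,t)=\omega(\alpha,v_\alpha).\tag{3.1}$$

Define the modified momentum and energy by
$$p_\alpha=\int_c^{v_\alpha}\frac{dy}{\omega(\alpha,y)}=\sigma(\alpha)-\mathcal N[\eta]_\alpha,\qquad E=\int\!\!\int_c^{v_\alpha}\frac{y-c}{\omega(\alpha,y)}\,dy\,d\mu(\alpha).$$
The bounds on $\omega$ give
$$pV\ge\frac{V^2}{w_+},\qquad|p|\le\frac{|V|}{w_-},\qquad\frac{\|V\|^2}{2w_+}\le E\le\frac{\|V\|^2}{2w_-}.\tag{3.2}$$
We have
$$\int p\,d\mu=0,\qquad\dot E=-\frac12\iint\phi(X_\alpha-X_\beta)|V_\alpha-V_\beta|^2\,d\mu\,d\mu.\tag{3.3}$$
The first identity follows from (1.3) and the oddness of $\Phi$. The second follows from (2.4) and (3.1) by symmetrization. In particular,
$$\|V(t)\|^2\le\kappa\|V(\tau)\|^2\qquad\text{for }t\ge\tau.\tag{3.4}$$

Next let $\Psi(x,z)=\int_0^z\Phi(x,\zeta)\,d\zeta$ and
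$$F(\eta)=\frac12\iint\Psi(\alpha-\beta,\eta_\alpha-\eta_\beta)\,d\mu\,d\mu-\int\sigma\eta\,d\mu .$$
The functional $F$ is convex because $\partial_z^2\Psi\ge0$. It is unchanged by adding constants to $\eta$, and its $L^2(\mu)$ gradient is $\mathcal N[\eta]-\sigma=-p$. Hence
$$\frac d{dt}F(\eta)=-\int pV\,d\mu\le-\frac{\|V\|^2}{w_+}.\tag{3.5}$$

**Lemma 5.** The function $\tilde\eta$ is bounded, uniformly in time, on every compact set on which $\bar\phi*\rho_0>0$. In particular, it is bounded on $K$.

*Proof.* The function $\bar\phi$ is the part of the Fourier series of $\phi$ with frequencies orthogonal to $\mathbf d$. That series converges absolutely, so $\Phi(x,z)/z\to\bar\phi(x)$ uniformly as $|z|\to\infty$. Thus for every $\varepsilon>0$,
$$|\Phi(x,z)-z\bar\phi(x)|\le\varepsilon|z|+C_\varepsilon,\qquad\Psi(x,z)\ge\tfrac12\bar\phi(x)z^2-\varepsilon z^2-C_\varepsilon.\tag{3.6}$$
By (C), Lemma 4 applies to $k=\bar\phi(\alpha-\beta)$. Using (3.5) and $F(0)=0$, we get
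$$0\ge F(\eta(t))\ge(\lambda_k/4-\varepsilon M)\|\tilde\eta\|^2-\|\sigma\|\,\|\tilde\eta\|-C_\varepsilon M^2 .$$
Taking $\varepsilon$ small shows that $\|\tilde\eta\|$ is bounded.

By the maximum principle, $\mathcal N[\eta]=\sigma-p$ is bounded on $\mathbb T^n\times[0,\infty)$. The first inequality in (3.6) and the bound on $\|\tilde\eta\|$ now give
$$\big((\bar\phi*\rho_0)(\alpha)-\varepsilon M\big)\,|\tilde\eta_\alpha|\le C'_\varepsilon .$$
Choosing $\varepsilon$ small proves the first assertion. The second follows because $\bar\phi(0)>0$. ∎

## 4. Nearby particles never separate

Let $|\cdot|$ denote distance to the origin in $\mathbb T^n$, and let $B(a,\delta)$ be the closed ball. Fix $r,\lambda>0$ such that $\phi\ge\lambda$ on $B(0,4r)$. Put
$$m(\delta)=\min_{a\in K}\mu(B(a,\delta)),$$
which is positive for every $\delta>0$.

**Proposition 6.** There are $\delta_*,\theta_0,C>0$ such that for all $t\ge0$ and all $\alpha,\beta\in K$ with $|\alpha-\beta|\le\delta_*$,
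$$\phi(X_\alpha-X_\beta)\ge\lambda,\qquad\rho_\phi(X_\alpha,t)\ge\theta_0,\qquad|\xi_\alpha-\xi_\beta|\le C|\alpha-\beta| .$$

The idea is as follows. Suppose a small ball of labels is stretched almost as far as a larger concentric ball can ever be. Then the whole mass of the larger ball lies within communication range of the stretched segment and contracts it. The competing stretching term is only proportional to the small radius.

*Proof.* **Step 1: the equation for a pair.** For $\alpha,\beta\in K$, equations (2.2) and (2.3) give
$$\frac d{dt}(\xi_\alpha-\xi_\beta)+\int_{\xi_\beta}^{\xi_\alpha}s(\alpha+z\mathbf d,t)\,dz=u_0(\alpha)-u_0(\beta)+H(\beta,\xi_\beta,t)-H(\alpha,\xi_\beta,t).$$
By Lemma 5, $|\xi_\beta-\xi_\gamma|\le C$ for all $\beta,\gamma\in K$. So the function
$$x\mapsto h(x,\xi_\beta,t)=\int\Phi(x-\gamma,\xi_\beta-\xi_\gamma)\,d\mu(\gamma)$$
is bounded in $C^1(\mathbb T^n)$, uniformly in $\beta\in K$ and $t$. The same is then true of $H(\cdot,\xi_\beta,t)$. Hence there is $A>0$ such that
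$$\left|\frac d{dt}(\xi_\alpha-\xi_\beta)+\int_{\xi_\beta}^{\xi_\alpha}s(\alpha+z\mathbf d,t)\,dz\right|\le A|\alpha-\beta| .\tag{4.1}$$

**Step 2: induction on scales.** Define
$$L(\delta)=\sup\{\xi_\alpha(t)-\xi_\beta(t):\ t\ge0,\ a\in K,\ \alpha,\beta\in K\cap B(a,\delta)\}.$$
This is finite by Lemma 5. We claim that if $0<\delta\le r$ and $\Lambda\ge2r$, then
$$L(\delta)\le\Lambda\ \Longrightarrow\ L(\delta')\le\Lambda-r,\qquad\text{where}\quad\delta'=\min\Big\{\delta,\frac{w_-\lambda r\,m(\delta)}{4A}\Big\}.\tag{4.2}$$

Take $a\in K$ and $\alpha,\beta\in K\cap B(a,\delta')$. Consider a time at which $\xi_\alpha-\xi_\beta\ge\Lambda-r$. For every $\gamma\in K\cap B(a,\delta)$, the hypothesis $L(\delta)\le\Lambda$ gives
$$\xi_\beta-r\le\xi_\alpha-\Lambda\le\xi_\gamma\le\xi_\beta+\Lambda\le\xi_\alpha+r .$$
The interval $[\xi_\beta,\xi_\alpha]$ has length at least $r$. It therefore contains a subinterval of length $r$ on which $|z-\xi_\gamma|\le2r$. On that subinterval, $|\alpha+z\mathbf d-X_\gamma|\le2\delta+2r\le4r$. Consequently
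$$\int_{\xi_\beta}^{\xi_\alpha}s(\alpha+z\mathbf d,t)\,dz\ge w_-\int_{B(a,\delta)}\int_{\xi_\beta}^{\xi_\alpha}\phi(\alpha+z\mathbf d-X_\gamma)\,dz\,d\mu(\gamma)\ge w_-\lambda r\,m(\delta)\ge4A\delta' .$$
By (4.1), $\frac d{dt}(\xi_\alpha-\xi_\beta)\le-2A\delta'<0$ at every such time. Since $\xi_\alpha-\xi_\beta$ starts at $0$, it never exceeds $\Lambda-r$. This proves (4.2).

Choose an integer $N\ge1$ with $L(r)\le Nr$. Applying (4.2) $N-1$ times gives $\delta_*\in(0,r]$ with $L(\delta_*)\le r$.

**Step 3: conclusion.** Let $\alpha\in K$, $\gamma\in K\cap B(\alpha,\delta_*)$ and $|z-\xi_\alpha|\le r$. Then $|\alpha+z\mathbf d-X_\gamma|\le3r$. This gives the first assertion, and also
$$\rho_\phi(\alpha+z\mathbf d,t)\ge\theta_0:=\lambda m(\delta_*)\qquad\text{for }|z-\xi_\alpha|\le r,$$
which contains the second. For $|\alpha-\beta|\le\delta_*$, (4.1) now gives, for almost every $t$,
$$\frac d{dt}|\xi_\alpha-\xi_\beta|\le A|\alpha-\beta|-w_-\theta_0|\xi_\alpha-\xi_\beta| .$$
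The third assertion follows with $C=A/(w_-\theta_0)$. ∎

## 5. Proof of Theorem 2

**Part (a).** We have $\operatorname{supp}\rho(\cdot,t)=X(K,t)$, so Proposition 6 gives the bound on $\rho_\phi$. Put $s_*=w_-\theta_0$. By (2.5), $J\le\max\{1,\|e_0\|_\infty/s_*\}$ on $K$. Since $\rho(X,t)=\rho_0/J$, the bound on $\rho$ follows.

**A decay estimate.** Let
$$\Delta(\tau)=\sup_{t,T\ge\tau}\|\tilde\eta(T)-\tilde\eta(t)\|,$$
which is bounded by Lemma 5. For $T\ge t\ge\tau>0$, we use (3.5), the convexity of $F$, and $\int p\,d\mu=0$ to obtain
$$\frac1{w_+}\int_t^T\|V\|^2\le F(\eta(t))-F(\eta(T))\le\int p(t)\big(\tilde\eta(T)-\tilde\eta(t)\big)\,d\mu\le\frac{\Delta(\tau)}{w_-}\|V(t)\| .$$
So $I(t)=\int_t^\infty\|V\|^2$ is finite and satisfies $I^2\le-\kappa^2\Delta(\tau)^2I'$ for $t\ge\tau$.

If $I(2\tau)>0$, integrating $(1/I)'$ over $[\tau,2\tau]$ gives $I(2\tau)\le\kappa^2\Delta(\tau)^2/\tau$. If $I(2\tau)=0$, this bound is trivial. By (3.4), $\tau\|V(3\tau)\|^2\le\kappa I(2\tau)$. Therefore
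$$\|V(3\tau)\|\le\kappa^{3/2}\,\Delta(\tau)/\tau.\tag{5.1}$$

Equation (2.4) can be written as
$$\dot V_\alpha=-s(X_\alpha,t)V_\alpha+w(X_\alpha,t)\int\phi(X_\alpha-X_\beta)V_\beta\,d\mu(\beta).$$
For $\alpha\in K$ we have $s(X_\alpha,t)\ge s_*$. Duhamel's formula on $[t/2,t]$ and the maximum principle give
$$|V_\alpha(t)|\le Ce^{-s_*t/2}+C\sup_{\tau\ge t/2}\|V(\tau)\| .\tag{5.2}$$
Hence $\|V(t)\|_{C(K)}=O(1/t)$.

**Part (c).** By Lemma 5 and Proposition 6, the functions $\tilde\eta(t)$ are uniformly bounded and uniformly Lipschitz on $K$. So $\tilde\eta(t_i)\to\eta_*$ in $C(K)$ for some $t_i\to\infty$, and $\eta_*$ is Lipschitz. Since $p\to0$ on $K$, we have $\mathcal N[\eta_*]=\sigma$, which is (1.4).

In particular $u_0-c=G(\cdot,\mathcal N[\eta_*])$ on $K$. Thus $Z=\eta-\eta_*$ satisfies
$$\dot Z_\alpha=G(\alpha,\mathcal N[\eta_*]_\alpha)-G(\alpha,\mathcal N[\eta]_\alpha)=\int a(\alpha,\beta,t)(Z_\beta-Z_\alpha)\,d\mu(\beta).$$
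Here $a\ge0$ is the product of an average of $W$ and an average of $\phi$.

By the maximum principle, the intervals $[\min_KZ,\max_KZ]$ are nested. Their lengths tend to zero along $t_i$. So $Z$ converges uniformly to a constant, which proves (c).

**Part (b).** By (c), $\Delta(\tau)\to0$. Now (5.1) and (5.2) give $\|V(t)\|_{C(K)}=o(1/t)$.

**Part (d).** By Lemma 5 and (c), $B=\sup_{\mathbb T^n\times[0,\infty)}|\eta|$ is finite. Fix $t>0$ and let $\varepsilon=\|V(t/2)\|_{C(K)}$. The maximum principle on $K$ and (2.4) give
$$\dot V_\alpha(\tau)\le s(X_\alpha,\tau)\,(\varepsilon-V_\alpha(\tau))\qquad\text{for }\alpha\in\mathbb T^n,\ \tau\ge t/2 .$$
If $V_\alpha(t)>\varepsilon$, it follows that $V_\alpha(\tau)\ge V_\alpha(t)$ for $\tau\in[t/2,t]$. Then
$$\tfrac t2V_\alpha(t)\le\eta_\alpha(t)-\eta_\alpha(t/2)\le2B .$$
The same argument applies to $-V$. Hence $\|V(t)\|_{L^\infty(\mathbb T^n)}\le\max\{\varepsilon,4B/t\}\le C/t$.

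Finally, $(\bar\phi*\rho_0)(x)$ is the average of $(\rho_0)_\phi$ over $x+T_{\mathbf d}$. This gives the last sentence of (d). ∎

## 6. Proof of Theorem 3

Condition (C) holds under each hypothesis of the theorem.

**Part (a).** If $K$ is connected, let $k(\alpha,\beta)=\lambda(1-|\alpha-\beta|/\delta_*)_+$. If $\min\phi>0$, let $k=\min\phi$. In either case $k$ satisfies the hypotheses of Lemma 4. Moreover, $\phi(X_\alpha-X_\beta)\ge k(\alpha,\beta)$ on $K\times K$ for all time, by Proposition 6 in the first case. So (3.3) gives
$$\dot E\le-\tfrac12\lambda_k\|V-\langle V\rangle\|^2 .$$
By (3.2) and $\int p\,d\mu=0$,
$$\frac{\|V\|^2}{w_+}\le\int p\,(V-\langle V\rangle)\,d\mu\le\frac{\|V\|\,\|V-\langle V\rangle\|}{w_-}.$$
Thus $\|V\|\le\kappa\|V-\langle V\rangle\|$, and $\dot E\le-\lambda_kw_-\kappa^{-2}E$. Estimate (5.2) upgrades this to exponential decay in $C(K)$.

The difference $Z$ of two continuous solutions of (1.4) satisfies
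$$\int a(\alpha,\beta)(Z_\alpha-Z_\beta)\,d\mu(\beta)=0,$$
where $a$ is continuous, $a\ge\min\phi\ge0$, and $a(\alpha,\alpha)=\phi(0)$. If $\alpha$ maximizes $Z$, then so does every $\beta\in K$ with $a(\alpha,\beta)>0$. Under either hypothesis, $Z$ is therefore constant.

**Part (b).** Now $\rho_\phi$ is bounded below on all of $\mathbb T^n\times[0,\infty)$, either by Proposition 6 or by $M\min\phi$. After decreasing $s_*$ if necessary, (5.2) holds for every $\alpha\in\mathbb T^n$. So $V\to0$ and $\eta\to\eta_\infty$ exponentially in $C(\mathbb T^n)$, where $\eta_\infty$ now denotes the limit on the whole torus.

Write (2.3) as $\dot\eta_\alpha=u_0(\alpha)-c-\hat H(\alpha,\eta_\alpha,t)$, where
$$\hat H(\alpha,z,t)=G\Big(\alpha,\int\Phi(\alpha-\beta,z-\eta_\beta(t))\,d\mu(\beta)\Big).$$
Since $\partial_\ell G=W\in C^j$, all derivatives of $G$ of order at most $j$ are locally Lipschitz in $\ell$, uniformly in $\alpha$. Since also $\Phi$ is smooth, every $(\alpha,z)$-derivative of $\hat H$ of order at most $j$, evaluated at $(\alpha,\eta_\alpha(t),t)$, converges uniformly and exponentially.

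For a multi-index $i$ with $1\le|i|\le j$, the chain rule gives
$$\partial_t\,\partial^i\eta=-s(X,t)\,\partial^i\eta+P_i .$$
Here $P_i$ is $\partial^iu_0$ plus a polynomial in those derivatives of $\hat H$ and in derivatives of $\eta$ of order less than $|i|$.

We induct on $|i|$. The coefficient $s(X,t)\ge s_*$ converges uniformly and exponentially, and by the inductive hypothesis so does $P_i$. Hence $\partial^i\eta$ converges, and $\partial^iV=\partial_t\partial^i\eta$ tends to zero, uniformly and exponentially. Thus $\eta\to\eta_\infty$ and $V\to0$ exponentially in $C^j$.

Let $Y_t=\mathrm{id}+\eta(t)\mathbf d$ for $0\le t\le\infty$, and let $J_\infty=1+\partial_{\mathbf d}\eta_\infty$. Passing to the limit in (2.5) and using (3.1), we find
$$\omega(\alpha,c)\,(\phi*\rho_\infty)(Y_\infty(\alpha))\,J_\infty(\alpha)=e_0(\alpha).\tag{6.1}$$

If $e_0>0$, then $J_\infty>0$, so $\inf_{\alpha,t}J>0$. The maps $Y_t^{-1}$ are then bounded in $C^j$ and converge exponentially in $C^0$ to $Y_\infty^{-1}$. We have
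$$u(\cdot+ct\mathbf d,t)-c=V\circ Y_t^{-1},\qquad\rho(\cdot+ct\mathbf d,t)=(\rho_0/J)\circ Y_t^{-1}.$$
The first function decays exponentially in $C^j$. The second is bounded in $C^{j-1}$ and converges exponentially in $C^0$ to $\rho_\infty=(\rho_0/J_\infty)\circ Y_\infty^{-1}\in C^{j-1}$. Interpolation gives exponential convergence in $C^{j-2}$.

**Part (c).** For continuous $g$ we have $\int g(Y_t)J\,d\alpha=\int g\,dx$, and this identity passes to the limit $t\to\infty$. By (6.1), $Y_\infty$ therefore pushes the density $e_0/\omega(\cdot,c)$ forward to $\phi*\rho_\infty$. With $\varphi=\phi/\|\phi\|_{L^1}$ and $\varrho=\rho_\infty-M$, this gives
$$\varrho-\varphi*\varrho=(Y_\infty)_\#(f\,d\alpha).$$

This push-forward involves no cancellation. Indeed, if $f(\alpha)<0$, then $e_0(\alpha)>0$, so $J_\infty(\alpha)>0$. The lift of $Y_\infty$ maps each line parallel to $\mathbf d$ monotonically into itself, so $\alpha$ is the only preimage of $Y_\infty(\alpha)$. Thus $\{f<0\}$ and $\{f\ge0\}$ have disjoint images, and
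$$\|\varrho-\varphi*\varrho\|_{TV}=\|f\|_{L^1}.$$
The lower bound in (c) follows at once.

For the upper bound, choose $N$ such that the convolution power $\varphi^{*N}$ has a positive minimum $\varepsilon_\phi$. Since $\varrho$ has total mass zero, $\|\varphi^{*N}*\varrho\|_{TV}\le(1-\varepsilon_\phi)\|\varrho\|_{TV}$. By telescoping,
$$\varepsilon_\phi\|\varrho\|_{TV}\le\|\varrho-\varphi^{*N}*\varrho\|_{TV}\le N\|f\|_{L^1}.$$
So we may take $C_\phi=N/\varepsilon_\phi$. ∎

## 7. Sharpness

Let $n=1$ and $\mathbf d=1$, and lift $X$ to $\mathbb R$. Let $\phi$ be any kernel as in §1.1 that is positive exactly on $(-R,R)$ modulo $1$, with $R<1/2$, and nonincreasing on $[0,R]$. Given $\rho_0$ and $w_0$, every smooth $e_0$ with $\int e_0=\int s_0$ arises from a periodic $u_0$.

**Example 1: the rate $1/t$ in Theorem 2(d) is attained, and $\rho_\phi$ vanishes in finite time.**

Let $\rho_0$ be smooth with support $[0,b]$, where $1-2R<b<1$. Then $(\rho_0)_\phi>0$. Let $w_0>0$ be any smooth weight, and put $\ell_0=(1-2R)/2$. Choose a smooth $e_0>0$ with $\int e_0=\int s_0$ and
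$$\varepsilon:=\int_0^be_0<w_-\lambda M\min\{r,\ell_0\}.$$
Let $D=X(b,t)-X(0,t)$. Integrating (2.5) over $[0,b]$ gives
$$\dot D=\varepsilon-\int_{X(0,t)}^{X(b,t)}s\,dx\le\varepsilon-w_-\lambda M\min\{D,r\}.$$
So $D\le\ell_0$ for large $t$, and then $\rho_\phi$ vanishes on an arc of length $\ell_0$.

On that arc, (2.5) gives $\partial_xu=\dot J/J=e_0/J\ge e_0/(1+te_0)$. Hence, for large $t$,
$$\max u(\cdot,t)-\min u(\cdot,t)\ge\frac{\ell_0}{t+1/\min e_0}.$$

**Example 2: in Theorem 2(b), $o(1/t)$ cannot be replaced by $O(t^{-1-\varepsilon})$ for any $\varepsilon>0$.** In particular, Theorem 3(a) can fail for disconnected supports.

Let $w_0\equiv1$ and $0<a_1<a_2<b<R$. Let $\rho_0$ consist of two smooth bumps of mass $1/2$, with supports $K_1=[0,a_1]$ and $K_2=[a_2,b]$. Put $\Phi_1(z)=\int_0^z\phi$. Choose a smooth $e_0\ge0$ that vanishes on $K$ and has integral $\Phi_1(R)$ over each of the two gaps. Then $\int e_0=\int s_0$.

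Equation (2.3) becomes
$$\dot X_\alpha=\psi(\alpha)-\int\Phi_1(X_\alpha-X_\beta)\,d\mu(\beta),\qquad\psi'=e_0 .$$
So $\psi$ is constant on each bump, and its two values differ by $\Phi_1(R)$.

Let $D=X_b-X_0$. The function $\Phi_1$ is concave on $[0,R]$, hence subadditive there. As long as $D\le R$,
$$\dot D=\Phi_1(R)-\int\big[\Phi_1(X_b-X_\beta)+\Phi_1(X_\beta-X_0)\big]\,d\mu(\beta)\le\Phi_1(R)-\Phi_1(D).$$
Since $\phi$ vanishes to infinite order at $R$, the right side is at most $C_N(R-D)^{N+1}$ for every $N\ge1$. It follows that $D<R$ for all time, and that
$$R-D(t)\ge c_N(1+t)^{-1/N}\qquad\text{with }c_N>0.\tag{7.1}$$

The mean velocity of $K_2$ minus that of $K_1$ equals
$$\Phi_1(R)-4\int_{K_2}\int_{K_1}\Phi_1(X_\alpha-X_\beta)\,d\mu(\beta)\,d\mu(\alpha)\ge\Phi_1(R)-\Phi_1(D).$$
By Theorem 2(b), the left side tends to zero. Thus $D\to R$, and
$$R-D(t)\le2\int_t^\infty\|V(\tau)\|_{C(K)}\,d\tau .$$
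A bound $\|V(t)\|_{C(K)}=O(t^{-1-\varepsilon})$ would contradict (7.1) for $N>1/\varepsilon$.
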